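# KOSTKA–FOULKES POLYNOMIALS AT $q=-1$, THE LUSZTIG INVOLUTION, AND THE WEYL GROUP ACTION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** For every semisimple Lie algebra we prove that the Kostka–Foulkes polynomial $K_{\lambda\mu}(q)$ at $q=-1$ equals, up to an explicit sign, the number of crystal elements of weight $\mu$ on which the Lusztig involution agrees with the longest element of the Weyl group. This was known in type $A$. We also prove a version twisted by diagram automorphisms, and identify the exponents of $K_{\lambda\mu}(q)$ with the partial indices of an explicit rational loop.

## 0. Introduction

Let $\lambda,\mu$ be dominant weights of a complex semisimple Lie algebra $\mathfrak g$. The *Kostka–Foulkes polynomial*, or Lusztig's $q$-analogue of weight multiplicity [16], is

$$K_{\lambda\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}\mathcal P_q\big(w(\lambda+\rho)-\mu-\rho\big),\qquad \sum_\beta \mathcal P_q(\beta)e^\beta=\prod_{\alpha>0}\frac1{1-qe^\alpha}.\tag{0.1}$$

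Its value at $q=1$ counts the elements of weight $\mu$ in the crystal $\mathbf B(\lambda)$. In type $A$, Chmutov, Frieden, Kim, Lewis and Yudovina found what the value at $q=-1$ counts.

**Theorem 0.1** ([7]). *Let $\lambda,\mu$ be partitions of the same size with at most $n$ parts. The number of semistandard tableaux of shape $\lambda$ and weight $\mu$ on which evacuation agrees with the Lascoux–Schützenberger action of $w_0\in S_n$ is $(-1)^{\mathrm{ht}(\lambda-\mu)}K_{\lambda\mu}(-1)$.*

This extends Stembridge's $q=-1$ phenomenon for self-evacuating standard tableaux [19]. Every object in the statement exists for an arbitrary root system, but the proof in [7] rests on rigged configurations of type $A$. Combinatorial formulas for $K_{\lambda\mu}(q)$ are available in several other classical cases (see [9] and its references). To our knowledge, however, the analogue of Theorem 0.1 has remained open outside type $A$.

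We prove it for all types at once (Theorem 1.2), together with a twisted version (Theorem 1.3).

Stembridge's method is to count fixed points by a trace, using the fact that $w_0$ permutes the canonical basis up to sign ([4], [17]). It does not apply directly here, because the action of $W$ on the crystal does not come from the group. We lift our involution to the quantum module instead. The lift is still an involution, so its trace is independent of the quantum parameter. In the classical limit the lift becomes, up to sign, the value at $z=0$ of a rational operator function $R(z)$ with $R(z)R(-z)=1$.

Our second result is that the partial indices in the Birkhoff factorization of $R(z)$ are the exponents of $K_{\lambda\mu}(q)$ (Theorem 1.5). The trace of $R(0)$ is then read off from their parities.

Section 1 states the results and deduces the fixed point formula. Section 2 contains the remaining proofs. The published theorems on which they depend are stated in the Appendix.

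## 1. Main results

Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ and $\mathfrak b=\mathfrak h\oplus\mathfrak n$. For each positive root $\alpha$ fix an $\mathfrak{sl}_2$-triple $e_\alpha,\alpha^\vee,f_\alpha$. Let $V$ be the simple module of highest weight $\lambda$, and let $\mu$ be a dominant weight of $V$. Put

$$\varepsilon=(-1)^{\mathrm{ht}(\lambda-\mu)},\qquad m_\alpha=\langle\mu,\alpha^\vee\rangle\ge0,\qquad c_\alpha=\langle\rho,\alpha^\vee\rangle>0 .$$

Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.

The group $W$ acts on $\mathbf B(\lambda)$, with $s_i$ reversing each $i$-string ([15], [12]). The *Lusztig involution* $\xi$ of $\mathbf B(\lambda)$ is characterized by $\xi\tilde e_i=\tilde f_{i^*}\xi$. It acts on weights by $w_0$, and in type $A$ it is evacuation.

**Proposition-Definition 1.1.** *The map $\theta=\xi w_0$ is a weight-preserving involution of $\mathbf B(\lambda)$ which commutes with $W$.*

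This is immediate from the relations $\xi s_i=s_{i^*}\xi$ and $w_0s_i=s_{i^*}w_0$.

**Theorem 1.2.** *For every $\mathfrak g$, $\lambda$ and $\mu$ as above,*

$$\#\{b\in\mathbf B(\lambda)_\mu:\ \theta(b)=b\}=\varepsilon\,K_{\lambda\mu}(-1).\tag{1.1}$$

To state the twisted version, let

$$X_d=\big(V\otimes S^d(\mathfrak g/\mathfrak b)\big)^{\mathfrak n}_\mu$$

be the space of $\mathfrak n$-invariants of weight $\mu$, and let $X=\bigoplus_dX_d$. By Theorem A2,

$$\sum_d\dim X_d\,q^d=K_{\lambda\mu}(q).$$

In particular $\dim X=\dim V_\mu$.

Let $\tau$ be an automorphism of the Dynkin diagram which fixes $\lambda$ and $\mu$. It acts on $\mathfrak g$ by permuting the Chevalley generators, and on $V$ compatibly, fixing the highest vector. Hence it acts on each $X_d$. It also acts on $\mathbf B(\lambda)$. Put

$$K^\tau_{\lambda\mu}(q)=\sum_d\mathrm{tr}(\tau,X_d)\,q^d .$$

**Theorem 1.3.** *The number of fixed points of $\tau\theta$ on $\mathbf B(\lambda)_\mu$ is $\varepsilon K^\tau_{\lambda\mu}(-1)$.*

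Theorem 1.2 is the case $\tau=1$.

We now define the loop. For each $\alpha>0$ we have

$$V_\mu=\bigoplus_{k\ge0}V_\mu^{\alpha,k},\qquad V_\mu^{\alpha,k}=f_\alpha^k\big(V_{\mu+k\alpha}\cap\ker e_\alpha\big).$$

Let $R_\alpha(z)$ be the operator on $V_\mu$ which acts on $V_\mu^{\alpha,k}$ by the scalar

$$\prod_{j=1}^k\frac{c_\alpha z-m_\alpha/2-j}{c_\alpha z+m_\alpha/2+j}.\tag{1.2}$$

A reduced word $(i_1,\dots,i_N)$ for $w_0$ gives a *normal ordering* $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ of the positive roots. The reverse of a normal ordering is again normal. Set

$$R(z)=R_{\beta_1}(z)R_{\beta_2}(z)\cdots R_{\beta_N}(z).\tag{1.3}$$

Up to normalization, this is the dynamical Weyl group operator of [20] and [8] for $w_0$, restricted to a line.

**Theorem 1.4.** *The number of fixed points of $\tau\theta$ on $\mathbf B(\lambda)_\mu$ is $\varepsilon\,\mathrm{tr}\big(\tau R(0),V_\mu\big)$.*

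Let $D$ be the operator on $X$ which is multiplication by $d$ on $X_d$.

**Theorem 1.5.** *There are linear maps $A_+(z),A_-(z):X\to V_\mu$, polynomial in $z$ and commuting with $\tau$, with the following properties.*

*(a) $R(z)=A_+(z)A_-(z)^{-1}$ for every normal ordering.*

*(b) $A_+(z)$ is invertible for $z\in\mathbb C\setminus(0,\infty)$, and $A_-(z)$ is invertible for $z\in\mathbb C\setminus(-\infty,0)$.*

*(c) As $z\to\infty$, both $A_+(z)z^{-D}$ and $A_-(z)z^{-D}$ tend to the same isomorphism $X\to V_\mu$.*

**Remark.** Theorem 1.5 can be written as

$$R(z)=\big[A_+(z)(z-1)^{-D}\big]\Big(\frac{z-1}{z+1}\Big)^{D}\big[A_-(z)(z+1)^{-D}\big]^{-1}.$$

The first bracket is holomorphic and invertible on the closed left half-plane, and the second on the closed right half-plane, both including $\infty$. So this is a Birkhoff factorization along the imaginary axis, and $K_{\lambda\mu}(q)$ is the generating function of its partial indices.

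Theorems 1.4 and 1.5 are proved in Section 2. They combine through the usual uniqueness argument for such factorizations.

*Proof of Theorems 1.2 and 1.3.* By (1.2), $R_\alpha(-z)=R_\alpha(z)^{-1}$. By Theorem 1.5(a), the product (1.3) is unchanged when its factors are reversed. Hence $R(z)=R(-z)^{-1}$, which can be rewritten as

$$G(z):=A_-(-z)^{-1}A_+(z)=A_+(-z)^{-1}A_-(z).$$

By (b), the first expression has poles only on $(0,\infty)$, and the second only on $(-\infty,0)$. So $G(z)$ is a polynomial. By (c),

$$G(z)=(-z)^{-D}\big(1+O(1/z)\big)z^{D}\qquad(z\to\infty).$$

The diagonal block $X_d\to X_d$ of $G(z)$ is therefore a polynomial which tends to $(-1)^d$ at infinity. It must be the constant $(-1)^d$.

Finally, $G(0)=A_-(0)^{-1}R(0)A_-(0)$, and $\tau$ preserves each $X_d$. Thus

$$\mathrm{tr}\big(\tau R(0)\big)=\mathrm{tr}\big(\tau G(0)\big)=\sum_d(-1)^d\,\mathrm{tr}(\tau,X_d)=K^\tau_{\lambda\mu}(-1).$$

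Now apply Theorem 1.4. ∎

The fixed points of $\xi$ itself can now be counted weight by weight.

**Corollary 1.6.** *Let $\nu\in W\mu$ and $w\in W$. The number of fixed points of $w\theta$ in $\mathbf B(\lambda)_\nu$ is $\varepsilon K_{\lambda\mu}(-1)$ if $w\nu=\nu$, and $0$ otherwise. In particular this applies to $\xi=w_0\theta$.*

*Proof.* There are no fixed points of weight $\nu$ unless $w\nu=\nu$. The stabilizer of $\mu$ is generated by simple reflections, and these act trivially on $\mathbf B(\lambda)_\mu$. By conjugation, the stabilizer of $\nu$ acts trivially on $\mathbf B(\lambda)_\nu$. Since $\theta$ commutes with $W$, it has equally many fixed points in weights $\nu$ and $\mu$. ∎

**Remark.** In type $A$, self-evacuating tableaux are equinumerous with domino tableaux [19]. The corollary then recovers the relation between domino tableaux and $K_{\lambda\mu}(-1)$ found in [14].

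**Remark.** Lusztig and Yun [18] proved that the polynomial $P^\sigma$ attached to $(\mu,\lambda)$ by the twisted involutions of the affine Weyl group is obtained from $q^{\mathrm{ht}(\lambda-\mu)}K_{\lambda\mu}(q^{-1})$ by the substitution $q\mapsto-q$. So (1.1) says that the value $P^\sigma(1)$ of their $(-q)$-analogue counts the fixed points of $\theta$.

One may ask about other roots of unity. A polynomial $f$ *sieves* an action of $\mathbb Z/n$ if the element $j$ has $f(e^{2\pi ij/n})$ fixed points for every $j$. By [1], the Kostka–Foulkes polynomial of a stretched shape $n\lambda$ and standard weight sieves some action of $\mathbb Z/n$, in a suitable normalization. By Theorem 1.2, $K_{2\lambda,2\mu}$ sieves an action of $\mathbb Z/2$ in every type. When both weights are stretched, no larger $n$ has this property.

**Proposition 1.7.** *For every $n\ge3$ there are dominant weights $\lambda,\mu$ of type $A_3$ or $A_4$, with $\lambda-\mu$ a root, such that $K_{n\lambda,n\mu}$ sieves no action of $\mathbb Z/n$.*

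## 2. Proofs of Theorems 1.4, 1.5 and Proposition 1.7

**Proof of Theorem 1.5.** We construct polynomial families of singular vectors and project them to $V$ in two ways. Such families, and their relation to $K_{\lambda\mu}(q)$ and to the dynamical Weyl group, were studied by Ginzburg and Riche [10]. The link between the dynamical operators and the extremal projector is also known (see [8], [13]). We derive what we need directly.

*Step 1. The singular vectors.* Let

$$\mathbb M=U(\mathfrak g)/U(\mathfrak g)\mathfrak n\cong U(\mathfrak n^-)\otimes S(\mathfrak h),$$

with its PBW filtration. The Borel subgroup $B$ acts on $\mathbb M$ by the adjoint action. For elements of $\mathfrak n$ this is the same as left multiplication.

The associated graded module is $S(\mathfrak g/\mathfrak n)$, and $B$ acts trivially on $\mathfrak b/\mathfrak n$. Hence the kernel of the surjection $\mathbb M_{\le d}\to S^d(\mathfrak g/\mathfrak b)$ has a filtration whose quotients are of the form $S^{d'}(\mathfrak g/\mathfrak b)$. By the vanishing of $H^1$ in Theorem A2, the map

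$$(V\otimes\mathbb M_{\le d})^{\mathfrak n}_\mu\longrightarrow X_d$$

is onto. Choose a linear section $x\mapsto\tilde x$ for each $d$. After averaging we may assume that it commutes with $\tau$.

Put $\chi=(z-1)\rho-\mu/2$. Let $M$ be the Verma module generated by a highest vector $1_\chi$ of weight $\chi$. Then

$$\langle\chi+\rho,\alpha^\vee\rangle=c_\alpha z-\frac{m_\alpha}2,\qquad\langle\chi+\mu+\rho,\alpha^\vee\rangle=c_\alpha z+\frac{m_\alpha}2.\tag{2.1}$$

Applying the second tensor factor of $\tilde x$ to $1_\chi$ gives a vector $x(z)\in V\otimes M$ of weight $\chi+\mu$ which is killed by $\mathfrak n$.

If $x\ne0$, then $x(z)\neq0$ for every $z$. Indeed, under $M\cong U(\mathfrak n^-)$ the top PBW term of $x(z)$ is the top homogeneous component of $x$.

Define $\pi_\pm:V\otimes M\to V$ by

$$\pi_+(u\otimes y1_\chi)=\mathrm{aug}(y)\,u,\qquad\pi_-(u\otimes y1_\chi)=S(y)\,u\qquad(y\in U(\mathfrak n^-)),$$

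where $\mathrm{aug}$ is the augmentation and $S$ is the antipode. Set

$$A_\pm(z)x=\pi_\pm\big(x(z)\big).$$

These maps take values in $V_\mu$ and are polynomial in $z$. They commute with $\tau$ because $\tau\chi=\chi$.

*Step 2. Proof of (c).* Use the Killing form to identify $(\mathfrak g/\mathfrak n)^*$ with $\mathfrak b$ and $(\mathfrak g/\mathfrak b)^*$ with $\mathfrak n$, and to regard $\rho$ as a regular element of $\mathfrak h$.

For $x\in X_d$, the symbol of $\tilde x$ is a homogeneous polynomial map $\hat x:\mathfrak b\to V$ of degree $d$. It is equivariant under $\exp\mathfrak n$, and its restriction to $\mathfrak n$ is $x$. Every term of $\tilde x$ which contains a factor from $\mathfrak n^-$ has degree less than $d$ in $\mathfrak h$. Therefore

$$A_\pm(z)x=z^d\,\hat x(\rho)+O(z^{d-1}).$$

Extend $x\mapsto\hat x$ linearly to $X$. Since $\dim X=\dim V_\mu$, it remains to show that $x\mapsto\hat x(\rho)$ is injective. We argue as in [6]. If $\hat x(\rho)=0$, then $\hat x$ vanishes on the orbit $\exp(\mathfrak n)\cdot\rho=\rho+\mathfrak n$. For $x\neq0$, the top-degree part of the polynomial $y\mapsto\hat x(\rho+y)$ on $\mathfrak n$ is the top component of $x$, which is nonzero. So $x=0$.

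*Step 3. Proof of (b).* Suppose that $A_+(z)x=0$ with $x\ne0$. Write $x(z)=\sum_au_a\otimes y_a$, where $(u_a)$ is a weight basis of $V$. Among the indices with $y_a\ne0$, choose one for which the weight of $u_a$ is minimal.

The equations $e_ix(z)=0$ give $e_iy_a=0$ for all $i$. Since $\pi_+(x(z))=0$, the vector $y_a$ is not a multiple of $1_\chi$. Thus $M$ is reducible, so $\langle\chi+\rho,\alpha^\vee\rangle$ is a positive integer for some $\alpha>0$. By (2.1), $z\in(0,\infty)$.

Next let $z\notin(-\infty,0)$. By (2.1), the extremal projector $p$ of Theorem A3 is defined on $(V\otimes M)_{\chi+\mu}$. For $f\in\mathfrak n^-$ and $y\in M$ we have $u\otimes fy\equiv-fu\otimes y$ modulo $\mathfrak n^-(V\otimes M)$. Hence $x(z)\equiv A_-(z)x\otimes1_\chi$ modulo this subspace, and

$$x(z)=p\,x(z)=p\big(A_-(z)x\otimes1_\chi\big).\tag{2.2}$$

It follows that $A_-(z)$ is injective, hence invertible.

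*Step 4. Proof of (a).* Keep $z\notin(-\infty,0)$. In view of (2.2), it suffices to show that

$$\pi_+\,p(u\otimes1_\chi)=R(z)u\qquad(u\in V_\mu).\tag{2.3}$$

Put $a=c_\alpha z+m_\alpha/2$, and write $(t)_n=t(t+1)\cdots(t+n-1)$. On $V_\mu^{\alpha,k}$ the operator $f_\alpha^ne_\alpha^n$ acts by $(-1)^n(-k)_n(m_\alpha+k+1)_n$. By the Chu–Vandermonde identity, on this subspace

$$\sum_{n\ge0}\frac{(-1)^nf_\alpha^ne_\alpha^n}{n!\,(a+1)_n}=\frac{(a-m_\alpha-k)_k}{(a+1)_k}.\tag{2.4}$$

The right side is the scalar (1.2).

Let $\mathfrak a_j$ be the subalgebra spanned by $f_{\beta_j},\dots,f_{\beta_N}$, and let $J_j=\mathfrak a_jU(\mathfrak a_j)1_\chi$. Then

$$0=J_{N+1}\subset J_N\subset\dots\subset J_1=\mathfrak n^-M.$$

We claim that $e_{\beta_j}J_{j+1}\subset J_{j+1}$. Let $\mathfrak c$ be the span of $e_{\beta_1},\dots,e_{\beta_j}$ and $\mathfrak a_{j+1}$. It is the conjugate of $\mathfrak n^-$ by $s_{i_1}\cdots s_{i_j}$. By the PBW theorem,

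$$U(\mathfrak c)1_\chi=\mathbb C1_\chi\oplus J_{j+1}.$$

The roots of $\mathfrak c$ lie in an open half-space, so $\mathfrak cU(\mathfrak c)1_\chi$ has no component of weight $\chi$. It is therefore contained in $J_{j+1}$, which proves the claim.

Also, $f_{\beta_j}$ maps $1_\chi$ and $J_j$ into $J_j$. Together with (2.4), this shows that on vectors of weight $\chi+\mu$

$$p_{\beta_j}\big(u\otimes1_\chi+V\otimes J_{j+1}\big)\subset R_{\beta_j}(z)u\otimes1_\chi+V\otimes J_j .$$

Applying this for $j=N,\dots,1$ gives (2.3). ∎

**Proof of Theorem 1.4.** Let $\mathbf V$ be the simple $U_v(\mathfrak g)$-module of highest weight $\lambda$ over $\mathbb C(v)$. Define a linear involution $\sigma_i$ of $\mathbf V$ by

$$\sigma_i\big(F_i^{(k)}u\big)=F_i^{(n-k)}u\qquad(0\le k\le n),\tag{2.5}$$

where $u$ is any weight vector with $E_iu=0$ and $\langle\mathrm{wt}\,u,\alpha_i^\vee\rangle=n$. These operators were studied by Berenstein, Greenstein and Li [3], who conjectured that they satisfy the braid relations. We need the following statement of that kind.

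**Lemma 2.1.** *The map $\Sigma=\sigma_{i_N}\cdots\sigma_{i_1}:\mathbf V_\mu\to\mathbf V_{w_0\mu}$ is the same for all reduced words for $w_0$.*

*Proof.* The matrix entries are rational in $v$, so we may take $v$ to be a generic positive real number. Apply Theorem A4 at the point $\kappa=\mu/2-\rho$.

The $j$-th factor acts on the weight $\mu_j=s_{i_{j-1}}\cdots s_{i_1}\mu$. Here $m=\langle\mu_j,\alpha_{i_j}^\vee\rangle=m_{\beta_j}\ge0$, and the parameter in (3.1) is $t=m/2$. The product in (3.1) is regular at this point and equals

$$\prod_{l=1}^k\frac{[m/2+l]}{[-m/2-l]}=(-1)^k .$$

So the $j$-th factor is $v_{i_j}^{m}\sigma_{i_j}$. The product of the scalars $v_{i_j}^m$ has one factor for each positive root and does not depend on the word. ∎

Let $\eta$ be the involution of Theorem A1, and put $T=\eta\Sigma$. This is an operator on $\mathbf V_\mu$.

In the notation of (2.5) we have $E_i^{(k)}F_i^{(n)}u=F_i^{(n-k)}u$. So $\sigma_i$ has the same description in terms of $E_i$ and lowest vectors, and hence $\eta\sigma_i=\sigma_{i^*}\eta$. By Lemma 2.1 we may also write $\Sigma=\sigma_{i_1^*}\cdots\sigma_{i_N^*}$. Therefore, on $\mathbf V_\mu$,

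$$T^2=\eta\,\sigma_{i_N}\cdots\sigma_{i_1}\,\eta\,\Sigma=\sigma_{i_N^*}\cdots\sigma_{i_1^*}\,\Sigma=1 .$$

The automorphism $\tau$ permutes the canonical basis. It commutes with $\eta$, because their commutator is a module automorphism which permutes that basis. It commutes with $\Sigma$ by Lemma 2.1.

Thus $\tau T$ has finite order. Its trace is a sum of roots of unity, so it is independent of $v$. We evaluate this trace in the canonical basis at two values of $v$.

**Case $v=0$.** By Theorem A1, the operators $\sigma_i$ and $\eta$ preserve the crystal lattice and induce $s_i$ and $\xi$ on $\mathbf B(\lambda)$. So $\tau T$ is regular at $v=0$, where it becomes the permutation matrix of $\tau\theta$. Its trace is the number of fixed points.

**Case $v=1$.** On a weight space with $\langle\mathrm{wt},\alpha_i^\vee\rangle=m\ge0$ we have

$$\sigma_i=\sum_k\begin{bmatrix}m+k\\k\end{bmatrix}^{-1}F_i^{(m)}\,\mathrm{pr}_k ,$$

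where $\mathrm{pr}_k$ is the spectral projector of $F_iE_i$ for the eigenvalue $[k][m+k+1]$. These eigenvalues remain distinct at $v=1$. So $\sigma_i$ specializes to the operator on $V$ given by the same formula (2.5).

The element $\dot s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$ sends $f_i^{(k)}u$ to $(-1)^kf_i^{(n-k)}u$. Thus $\sigma_i$ is $\dot s_i$ composed with the sign $(-1)^k$.

The element $\dot s_{i_{j-1}}\cdots\dot s_{i_1}$ carries the root spaces of $\pm\beta_j$ to those of $\pm\alpha_{i_j}$. Moreover $R_{\beta_j}(0)$ acts on $V_\mu^{\beta_j,k}$ by $(-1)^k$. With $\dot w_0=\dot s_{i_N}\cdots\dot s_{i_1}$, we obtain

$$\Sigma=\dot w_0\,R_{\beta_N}(0)\cdots R_{\beta_1}(0)=\dot w_0\,R(0).$$

The second equality uses Theorem 1.5(a).

Now $\dot w_0$ sends the highest vector to the lowest canonical basis vector, and $\mathrm{Ad}(\dot w_0)f_i=-e_{i^*}$. Hence $\eta\dot w_0$ fixes the highest vector and anticommutes with every $f_i$. It therefore acts on $V_\mu$ by $\varepsilon$. So $\tau T$ specializes to $\varepsilon\tau R(0)$.

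Comparing the two cases proves Theorem 1.4. ∎

**Proof of Proposition 1.7.** In type $A_r$ let $\gamma$ be the highest root, and take $\lambda=\rho$, $\mu=\rho-\gamma$. In formula (0.1) for $K_{n\lambda,n\mu}$, each term with $w\ne1$ vanishes, since its argument has a negative coefficient at some simple root. So $K_{n\lambda,n\mu}(q)=\mathcal P_q(n\gamma)$.

A partition of $n\gamma$ into positive roots is an integer flow of size $n$ from $0$ to $r$ along the edges $i\to j$, $i<j$. Such a flow is a sum of $n$ paths.

For $r=3$ the four paths are linearly independent, so

$$\sum_n\mathcal P_q(n\gamma)u^n=\frac1{(1-uq)(1-uq^2)^2(1-uq^3)}.$$

For an $n$-th root of unity $\zeta=e^{i\phi}\neq\pm1$, partial fractions give

$$\mathcal P_\zeta(n\gamma)=1+\frac n{2-2\cos\phi}.$$

If $n=5$ or $n\ge7$, this is irrational for primitive $\zeta$. If $n=6$, a generator would have $7$ fixed points and its square only $3$, which is impossible.

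For $r=4$ the eight paths satisfy a single relation, $024+01234=0124+0234$. So

$$\sum_n\mathcal P_q(n\gamma)u^n=\frac{1-u^2q^6}{(1-uq)(1-uq^2)^3(1-uq^3)^3(1-uq^4)}.$$

At $q=\omega=e^{2\pi i/3}$ the coefficient of $u^3$ is $3+\omega$. At $q=i$ the coefficient of $u^4$ is $2+4i$. Neither is real, which settles $n=3$ and $n=4$. ∎

## 3. Appendix. The results used in the proofs

Let $E_i,F_i$ be the standard generators of $U_v(\mathfrak g)$, and let $v_i=v^{d_i}$, where the $d_i$ symmetrize the Cartan matrix. In formulas concerning the index $i$, quantum numbers are $[t]=(v_i^t-v_i^{-t})/(v_i-v_i^{-1})$, and $F_i^{(k)}=F_i^k/[k]!$.

The span of the canonical basis of $\mathbf V$ over $\mathbb C[v^{\pm1}]$ specializes to $V$ at $v=1$. Its span over the rational functions regular at $v=0$ is the crystal lattice $L$, and its image in $L/vL$ is $\mathbf B(\lambda)$.

**Theorem A1** ([11]; [17], Chapter 21). *(i) For each $i$, the lattice $L$ has a basis which consists of strings $u,F_iu,\dots,F_i^{(n)}u$ as in (2.5) and reduces to $\mathbf B(\lambda)$.*

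*(ii) There is a linear involution $\eta$ of $\mathbf V$ which permutes the canonical basis and satisfies $\eta E_i=F_{i^*}\eta$ and $\eta F_i=E_{i^*}\eta$. It induces $\xi$ on $\mathbf B(\lambda)$.*

The next statement is Broer's vanishing theorem for dominant line bundles on the cotangent bundle of the flag variety. It is written in terms of the Borel subgroup $B$ of the simply connected group.

**Theorem A2** ([5]). *For dominant $\mu$, all $d\ge0$ and all $j>0$,*

$$H^j\big(B,\ V\otimes S^d(\mathfrak g/\mathfrak b)\otimes\mathbb C_{-\mu}\big)=0 .$$

*Consequently $\dim X_d$ is the Euler characteristic of this module, which is the coefficient of $q^d$ in (0.1).*

Let $Y$ be a module in category $\mathcal O$. Let $\nu$ be a weight for which none of the numbers $a_\alpha=\langle\nu+\rho,\alpha^\vee\rangle$, $\alpha>0$, is a negative integer. Define operators on $Y_\nu$ by

$$p_\alpha=\sum_{n\ge0}\frac{(-1)^nf_\alpha^ne_\alpha^n}{n!\,(a_\alpha+1)_n}.$$

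**Theorem A3** (the extremal projector, [2]). *For every normal ordering, the operator $p=p_{\beta_1}\cdots p_{\beta_N}$ fixes the vectors of $Y_\nu$ killed by $\mathfrak n$, and annihilates $(\mathfrak n^-Y)_\nu$.*

Finally, let $v\neq1$ be a positive real number and $\kappa\in\mathfrak h^*$. For $u$ and $n$ as in (2.5), put $m=n-2k$ and $t=\langle\kappa+\rho,\alpha_i^\vee\rangle$, and define

$$\mathcal A_i(\kappa)\,F_i^{(k)}u=(-1)^kv_i^{m}\prod_{l=1}^k\frac{[t+l]}{[t-m-l]}\ F_i^{(n-k)}u.\tag{3.1}$$

Write $w\cdot\kappa=w(\kappa+\rho)-\rho$.

**Theorem A4** ([8], Sections 3 and 4.1). *For a reduced expression $w=s_{i_r}\cdots s_{i_1}$, the meromorphic operator function*

$$\mathcal A_{i_r}(s_{i_{r-1}}\cdots s_{i_1}\cdot\kappa)\ \cdots\ \mathcal A_{i_2}(s_{i_1}\cdot\kappa)\ \mathcal A_{i_1}(\kappa)$$

*depends only on $w$.*

## References

[1] P. Alexandersson, S. Pfannerer, M. Rubey, J. Uhlin, Skew characters and cyclic sieving, *Forum Math. Sigma* **9** (2021), e41.

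[2] R. M. Asherova, Yu. F. Smirnov, V. N. Tolstoy, Description of a class of projection operators for semisimple complex Lie algebras, *Math. Notes* **26** (1979), 499–504.

[3] A. Berenstein, J. Greenstein, J.-R. Li, On cacti and crystals, arXiv:1803.11330.

[4] A. Berenstein, A. Zelevinsky, Canonical bases for the quantum group of type $A_r$ and piecewise-linear combinatorics, *Duke Math. J.* **82** (1996), 473–502.

[5] B. Broer, Line bundles on the cotangent bundle of the flag variety, *Invent. Math.* **113** (1993), 1–20.

[6] R. K. Brylinski, Limits of weight spaces, Lusztig's $q$-analogs, and fiberings of adjoint orbits, *J. Amer. Math. Soc.* **2** (1989), 517–533.

[7] M. Chmutov, G. Frieden, D. Kim, J. B. Lewis, E. Yudovina, An affine generalization of evacuation, arXiv:1806.07429.

[8] P. Etingof, A. Varchenko, Dynamical Weyl groups and applications, *Adv. Math.* **167** (2002), 74–127.

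[9] T. Gerber, B. Ion, C. Lecouvey, C. Lenart, Quantized Howe-type dualities via Koornwinder polynomials and the $X=K$ phenomenon, arXiv:2607.03966.

[10] V. Ginzburg, S. Riche, Differential operators on $G/U$ and the affine Grassmannian, *J. Inst. Math. Jussieu* **14** (2015), 493–575.

[11] M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, *Duke Math. J.* **63** (1991), 465–516.

[12] M. Kashiwara, Crystal bases of modified quantized enveloping algebra, *Duke Math. J.* **73** (1994), 383–413.

[13] S. M. Khoroshkin, Extremal projector and dynamical twist, *Theoret. and Math. Phys.* **139** (2004), 582–597.

[14] A. N. Kirillov, A. Lascoux, B. Leclerc, J.-Y. Thibon, Séries génératrices pour les tableaux de dominos, *C. R. Acad. Sci. Paris* **318** (1994), 395–400.

[15] A. Lascoux, M.-P. Schützenberger, Le monoïde plaxique, *Quad. Ricerca Sci.* **109**, CNR, Rome, 1981, 129–156.

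[16] G. Lusztig, Singularities, character formulas, and a $q$-analog of weight multiplicities, *Astérisque* **101–102** (1983), 208–229.

[17] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, Boston, 1993.

[18] G. Lusztig, Z. Yun, A $(-q)$-analogue of weight multiplicities, arXiv:1203.0521.

[19] J. R. Stembridge, Canonical bases and self-evacuating tableaux, *Duke Math. J.* **82** (1996), 585–606.

[20] V. Tarasov, A. Varchenko, Difference equations compatible with trigonometric KZ differential equations, *Internat. Math. Res. Notices* (2000), no. 15, 801–829.
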